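# The Payoff Jacobian of an Action-Graph Game in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhat and Leyton-Brown computed the payoff Jacobian of an $n$-player action-graph game of in-degree $\mathcal I$ in time $(\mathcal I+1)^{n-2}$ times a polynomial. Jiang, Leyton-Brown and Bhat later gave a polynomial algorithm, which can take $n^2$ times the size of the payoff tables. We give a deterministic algorithm that runs in time near-linear in the input plus output size, for every action-graph game and every mixed profile. It needs no symmetry and no bound on the in-degree. The running time is optimal up to logarithmic factors on every action graph, and it also holds in bit complexity.

## 1. Previous work and results

An action-graph game (AGG) $\Gamma$ has $n\ge2$ agents with action sets $S_1,\dots,S_n$. Put $S=\bigcup_iS_i$ and $m=\sum_i|S_i|$. Each action $s$ has a neighborhood $\nu(s)\subseteq S$, and $\mathcal I=\max_s|\nu(s)|$. The agents in $R_s=\{i:s\in S_i\}$ are the *owners* of $s$.

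The payoff for playing $s$ depends only on the *configuration*, which records how many agents play each action of $\nu(s)$. As in [3], the input contains a table $u_s:C_s\to\mathbb R$, where $C_s$ is the set of configurations that can occur when someone plays $s$. Put
$$N=\sum_s|C_s|,\qquad \|\Gamma\|=N+m+\sum_s|\nu(s)| .$$
Each table entry is keyed by its nonzero counts, omitting the fixed contribution of agents with only one action. By Lemma 6 below, a key has $O(\log\|\Gamma\|)$ nonzero counts. So $\|\Gamma\|$ is the input size up to logarithmic factors.

For a mixed profile $\sigma$, let $V_{i,s}(\sigma)$ be agent $i$'s expected payoff from playing $s$, viewed as a multilinear form in the other agents' strategies. The *payoff Jacobian* is the $m\times m$ matrix
$$J_{(i,s),(j,t)}=\partial V_{i,s}/\partial\sigma_j(t).$$
This entry is zero if $i=j$. Otherwise it is $i$'s expected payoff when $i$ plays $s$, $j$ plays $t$, and the others follow $\sigma$. The Govindan–Wilson continuation method for Nash equilibria needs $J$ at every step.

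### Previous work

Bhat and Leyton-Brown [1, Theorem 1] compute $J$ in time $(\mathcal I+1)^{n-2}\operatorname{poly}(n,|S|)$. For symmetric games at symmetric profiles they obtain $\operatorname{poly}(n^{\mathcal I},|S|)$ [1, Theorem 2]. Wiedenbeck and Brinkman [4] give faster data structures for symmetric and role-symmetric profiles.

The best general algorithm I know of is due to Jiang and Leyton-Brown [2] and Jiang, Leyton-Brown and Bhat [3]. Their dynamic program computes one value $V_{i,s}$ in time $O(n|S|+n\operatorname{poly}(\mathcal I)|C_s|)$. For a row of $J$, they compute the distribution induced by all opponents and then remove each column agent by polynomial division. By my count, the main cost of this procedure is
$$\operatorname{poly}(\mathcal I)\cdot n\sum_s|R_s||C_s|,$$
which is of order at least $n^2N$ when all agents share their actions.

### Results

The notation $\tilde O$ hides factors polylogarithmic in $\|\Gamma\|$, and in $b$ where $b$ occurs. All hidden constants are absolute, so they do not depend on $\mathcal I$. As in [1–3], arithmetic on reals has unit cost, except in part (c).

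**Theorem 1.** There are deterministic algorithms with the following guarantees for every AGG and every mixed profile.

* **(a)** $J$ is computed in time $\tilde O(N+m^2)$. More precisely, after $\tilde O(\|\Gamma\|+mn)$ time, any entry of $J$ can be looked up in time $\tilde O(1)$.
* **(b)** The whole vector $V$ is computed in time $\tilde O(\|\Gamma\|)$. So are $Jz$ and $J^{\mathsf T}z$, for any given $z\in\mathbb R^m$.
* **(c)** If payoffs lie in $[-1,1]$, then for any $b\ge1$, $J$ and $V$ are computed to entrywise error $2^{-b}$ in $\tilde O(b(N+m^2))$ and $\tilde O(b\|\Gamma\|)$ bit operations, respectively.

Since $|C_s|\le\binom{n-1+\mathcal I}{\mathcal I}$, the bounds for fixed in-degree compare as follows.

| Algorithm | Time for $J$, arbitrary game and profile |
|---|---|
| [1] | $(\mathcal I+1)^{n-2}\operatorname{poly}(n,\lvert S\rvert)$ |
| [2, 3] | $O(\lvert S\rvert\, n^{\mathcal I+2}+m^2)$ |
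| Theorem 1 | $\tilde O(\lvert S\rvert\, n^{\mathcal I}+m^2)$ |

**Optimality.** Fix any action sets and any action graph. At a fully mixed profile, each of the $N$ payoffs has a positive coefficient in some entry of $J$. An exact algorithm must therefore read all $N$ payoffs, and it must write $m^2$ entries. Thus (a) is optimal up to logarithmic factors for each such structure.

The method also covers the sum and weighted-sum function nodes of [3], which are used, for example, to encode anonymous games.

**Theorem 2.** Let $d,W\ge1$. Suppose each action $s$ has a map $\varphi_s:S\to\{0,\dots,W\}^d$, and the payoff for $s$ at the pure profile $(s_1,\dots,s_n)$ is $u_s(\sum_j\varphi_s(s_j))$. Let $N$ be the total number of reachable table entries. Then $J$ can be computed deterministically in time $(dW)^{O(1)}\tilde O(N+m^2)$. The bit bound for $J$ in (c) holds with the same extra factor.

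These results concern the cost of one continuation step. They say nothing about the number of steps, and I have not optimized the logarithmic factors.

**Method.** We average a payoff table over more and more agents, recursing on *pairs* of blocks of agents. The algebraic tools are known: product trees, sparse multiplication through Vandermonde systems [5], transposition [6], and deterministic sumset computation [7]. The difficulty is that a level with $q$ blocks has up to $q^2$ intermediate tables, whose shapes depend on the action sets. The main new step (Lemmas 4 and 5) bounds their total size by a constant times the input plus output size.

## 2. Reduction to a local problem

Let $\Lambda=S\cup\{\bot\}$ be the set of *labels*. We identify a label $t$ with the unit vector $e_t\in\mathbb Z^\Lambda$. Sums of sets are Minkowski sums.

A *local instance* has agents $[k]=\{1,\dots,k\}$. Agent $j$ has a set $T_j\subseteq\Lambda$ with $|T_j|\ge2$, and a distribution $\mu_j$ on $T_j$. There is a nonempty set $R\subseteq[k]$ of owners, whose sets $T_i$ all contain a common label $o$. For $U\subseteq[k]$ define
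$$K(U)=\sum_{j\in U}T_j,\qquad D(U)=\bigcup_{i\in U\cap R}K(U\setminus\{i\}),$$
with $K(\emptyset)=\{0\}$. The instance also has a table $w:D([k])\to\mathbb R$. Its size is $Z=|D([k])|$.

For disjoint $A,B$ we have
$$D(A\cup B)=\big(D(A)+K(B)\big)\cup\big(K(A)+D(B)\big).\tag{1}$$
Also $e_o+D(U)\subseteq K(U)$, so
$$|D(U)|\le|K(U)|.\tag{2}$$
We work with $D$ because $K([k])$ can be much larger than the table.

Let $\mu_U$ be the convolution of the $\mu_j$ for $j\in U$. It is a distribution on $K(U)$. For $c\in D(U)$ put
$$w_U(c)=\sum_{y\in K([k]\setminus U)}\mu_{[k]\setminus U}(y)\,w(c+y).$$
This is well defined by (1). For $U\subseteq\hat U$ and $Y=\hat U\setminus U$,
$$w_U(c)=\sum_{y\in K(Y)}\mu_Y(y)\,w_{\hat U}(c+y).\tag{3}$$
The *local problem* is to compute $w_{\{i\}}$ and $w_{\{i,j\}}$ for all $i\in R$ and $j\ne i$.

**From the game to local instances.** Fix an action $s$. Let $\pi(t)=t$ for $t\in\nu(s)$, and $\pi(t)=\bot$ otherwise. Call agent $j$ *active* if $|S_j|\ge2$ and $S_j\cap\nu(s)\neq\emptyset$, and *passive* otherwise. A passive agent's choice does not affect the configuration, so we identify a configuration with the label histogram of the active agents.

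For active $j$, let $T_j=\pi(S_j)$ and let $\mu_j$ be the image of $\sigma_j$ under $\pi$. Then $|T_j|\ge2$. We form at most two instances.

1. If $s$ has active owners, take the active agents. Let $R$ be the active owners, $o=\pi(s)$, and $w(c)=u_s(c+e_o)$.
2. If $s$ has passive owners, take the active agents and one dummy agent with any two labels and any distribution. The dummy is the only owner, and $w=u_s$. The dummy represents every passive owner.

In both instances $Z\le|C_s|$, $k\le n$ and $|R|\le|R_s|$. Replacing a passive owner $i$ by the dummy on the right-hand sides, we have for $j\neq i$
$$V_{i,s}=w_{\{i\}}(0),\qquad
J_{(i,s),(j,t)}=\begin{cases}w_{\{i,j\}}(e_{\pi(t)})&j\text{ active},\\ V_{i,s}&j\text{ passive}.\end{cases}\tag{4}$$

To build the instances, scan for each $t\in\nu(s)$ a precomputed list of the owners of $t$ that have at least two actions. Obtain $\mu_j(\bot)$ by subtraction. This takes time $\tilde O(|\nu(s)|+\sum_j|T_j|)$. Fix an owner $i$. The inequality $|X+Y|\ge|X|+|Y|-1$ for finite nonempty subsets of a lattice gives $\sum_{j\ne i}(|T_j|-1)\le Z-1$. Also $|T_i|\le|\nu(s)|+2$. So the setup costs $\tilde O(|C_s|+|\nu(s)|)$.

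## 3. Sumset inequalities

A set $L\subseteq\Lambda$ *cuts* a label set $T$ if $T$ meets both $L$ and its complement. Write $c(L)=\sum_{t\in L}c_t$.

**Lemma 3 (linear growth).** Let $X\subset\mathbb Z^\Lambda$ be finite, let $r\ge0$ be an integer, and let $Y_1,\dots,Y_g$ be label sets of size at least two. Suppose that one of the following holds.

* (i) Every vector in $X$ is nonnegative and has coordinate sum $r$.
* (ii) Some $L$ cuts every $Y_a$, and the values $c(L)$, $c\in X$, lie in an interval of length $r$.

Then
$$|X+Y_1+\dots+Y_g|\ge\frac{r+g+1}{r+1}\,|X|.$$

*Proof.* Choose distinct $t,t'\in Y_1$, with $t\in L$ and $t'\notin L$ in case (ii). Put $v=e_t-e_{t'}$. Adding $v$ increases $c_t$ by one, and in case (ii) it increases $c(L)$ by one. So each line $c+\mathbb Zv$ contains at most $r+1$ points of $X$, and at least $|X|/(r+1)$ such lines meet $X$.

On each of these lines, $X\cup(X+v)$ has more points than $X$. Hence $|X+Y_1|\ge\frac{r+2}{r+1}|X|$. The set $X+Y_1$ satisfies the same hypothesis with $r+1$ in place of $r$. Iterating, the factors telescope. ∎

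Apply (i) to $X=D(U)$ and the sets $T_j$ with $j\notin U$. By (1),
$$|D(U)|\le |U|\,Z/k.\tag{5}$$
If some owner $i$ is outside $U$, then $K(U)\subseteq D(U\cup\{i\})$. Therefore
$$|K(U)|\le(|U|+1)Z/k\le Z\qquad\text{whenever }R\not\subseteq U.\tag{6}$$

Summing (5) over all pairs of $q$ equal blocks gives only $O(qZ)$. To remove the factor $q$, we show that growth is quadratic except for sums of copies of a single segment.

**Lemma 4 (quadratic growth).** Let $H\subseteq[k]$ and $h=|H|\ge1$. There is a set $M\subseteq H$ such that for every $U\subseteq H$:

* if $U\cap M=\emptyset$, then $|K(U)|=|U|+1$;
* otherwise, $\displaystyle |K(U)|\le48\cdot\frac{|U|}{h}\cdot\frac{|U\cap M|}{|M|}\cdot|K(H)|$.

*Proof.* If $h=1$, take $M=H$. Now assume $h\ge2$.

Consider any two-element sets $E_j\subseteq T_j$ for $j\in H$, and any $L\subseteq\Lambda$. Let $G_2$ be the set of $j\in H$ for which $L$ cuts $E_j$, and let $G_1=H\setminus G_2$. Let $\gamma(U)$ be the number of $j\in U$ for which $L$ cuts $T_j$. We claim that
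$$|K(H)|\ge|K(U)|\cdot\frac{|G_1|}{|U|+1}\cdot\frac{|G_2|}{\gamma(U)+1}.\tag{7}$$

Start with $K(U)$ and add the sets $E_j$ for $j\in G_1\setminus U$. By Lemma 3(i), the size grows by a factor of at least $|G_1|/(|U|+1)$. The added sets are not cut, so $c(L)$ still ranges over an interval of length $\gamma(U)$.

Next add the sets $E_j$ for $j\in G_2\setminus U$. There are at least $|G_2|-\gamma(U)$ of them. By Lemma 3(ii), the size grows by a further factor of at least $|G_2|/(\gamma(U)+1)$. The result is contained in $K(H)$, which proves (7).

It remains to choose $M$, the $E_j$ and $L$.

*Case 1: some two-element set $E$ equals $T_j$ for more than $h/2$ agents of $H$.* Let $M$ consist of the other agents. If $U\cap M=\emptyset$, then $K(U)$ is a sum of $|U|$ copies of $E$ and has $|U|+1$ points.

Put $E_j=E$ for $j\notin M$. For $j\in M$, choose $E_j$ to contain a label outside $E$. A uniformly random $L\subseteq\Lambda\setminus E$ cuts each $E_j$ with $j\in M$ with probability $1/2$. Fix an $L$ with $|G_2|\ge|M|/2$. Since $L$ does not cut $E$, we have $|G_1|\ge h/2$ and $\gamma(U)\le|U\cap M|$. When $U\cap M\ne\emptyset$, inequality (7) gives the required bound with constant $16$.

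*Case 2: there is no such $E$.* Put $M=H$, so the first assertion concerns only $U=\emptyset$. Call $j,j'$ *twins* if $j=j'$, or if $T_j=T_{j'}$ and this set has two elements. Each agent has at most $h/2$ twins. So there are at least $h^2/2$ ordered pairs of non-twins.

Choose all the $E_j$ and $L$ independently and uniformly at random. For non-twins $j,j'$ we have $\Pr[E_j\neq E_{j'}]\ge2/3$. Indeed, either $T_j$ and $T_{j'}$ are different two-element sets, or one of them has at least three two-element subsets.

Given $E_j\ne E_{j'}$, the parities of $|L\cap E_j|$ and $|L\cap E_{j'}|$ are independent fair bits. Hence $\Pr[j\in G_1,\ j'\in G_2]\ge1/6$. So some choice has $|G_1||G_2|\ge h^2/12$. Since $\gamma(U)\le|U|$, inequality (7) gives $|K(U)|\le48(|U|/h)^2|K(H)|$ for nonempty $U$. ∎

The random choices and the set $M$ appear only in the analysis. The algorithm never computes them.

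**Lemma 5 (total size of the pair tables).** Partition $[k]$ arbitrarily into $q$ blocks of size at most $r$, where $qr\le2k$. Then
$$\sum_{(A,B):\,A\cap R\ne\emptyset}|D(A\cup B)|=O(Z+|R|k),$$
where the sum is over ordered pairs of blocks, including those with $A=B$.

*Proof.* The case $k=1$ is trivial. Otherwise fix $i_0\in R$ and apply Lemma 4 to $H=[k]\setminus\{i_0\}$. Here $h\ge k/2$ and $|K(H)|\le Z$. Write $U=A\cup B$ and split the pairs into three groups.

* *Pairs with $i_0\in U$.* There are at most $2q$ of them. By (5) they contribute at most $2q\cdot2rZ/k\le8Z$.
* *Pairs with $U\subseteq H\setminus M$.* There are at most $|R|q$ of them, because $A$ contains an owner. By (2) and Lemma 4 they contribute at most $|R|q(2r+1)\le6|R|k$.
* *The remaining pairs.* Each agent lies in $U$ for at most $2q$ pairs, so $\sum|U\cap M|\le2q|M|$. By (2) and Lemma 4 these pairs contribute at most $48\cdot(2r/h)\cdot2q\cdot Z\le768Z$. ∎

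## 4. Convolution without dependence on the in-degree

### Short additive codes

Writing out a full histogram would already cost a factor $\mathcal I$. The next lemma avoids this.

**Lemma 6.** Every $c\in K(U)$ has at most $2\log_2|K(U)|$ nonzero coordinates.

*Proof.* Write $c=\sum_{j\in U}e_{t_j}$ with $t_j\in T_j$, and suppose $c$ has $a$ nonzero coordinates. For each label $t$ in its support, choose an agent $j$ with $t_j=t$ and another label $t'\in T_j$.

The edges $\{t,t'\}$ cover at least $a$ vertices, so they contain a forest with at least $a/2$ edges. The corresponding vectors $e_{t'}-e_t$ are linearly independent and belong to distinct agents. Switching any subset of these agents from $t$ to $t'$ therefore gives a different point of $K(U)$. Thus $|K(U)|\ge2^{a/2}$. ∎

The algorithm handles only table keys, sets $K(U)$ with $R\not\subseteq U$, and unions of such sets. By (6) and Lemma 6, all these vectors have at most $\kappa=\lceil2\log_2N\rceil+1$ nonzero coordinates. They are nonnegative and have coordinate sum at most $n$.

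Number the labels $1,\dots,|\Lambda|$, put $Q=n|\Lambda|^{2\kappa}$, and define
$$\chi(c)=\sum_{a=0}^{2\kappa-1}Q^a\sum_{t=1}^{|\Lambda|}t^ac_t .$$
The map $\chi$ is additive. It is also injective on the vectors just described. Each inner sum is less than $Q$, so $\chi(c)=\chi(c')$ implies $\sum_tt^a(c_t-c'_t)=0$ for all $a<2\kappa$. Since $c-c'$ has at most $2\kappa$ nonzero coordinates, nonsingularity of Vandermonde matrices gives $c=c'$.

We may therefore replace vectors by their codes. These are nonnegative integers below $\Upsilon=Q^{2\kappa}$, and $\log\Upsilon=O(\log^3\|\Gamma\|)$.

### Products and transposed products

We use two published results.

* **Sumsets** [7, Theorem 1, applied to indicator vectors]. For nonempty $X,Y\subseteq\{0,\dots,\Upsilon-1\}$, the set $X+Y$ can be computed deterministically in time $|X+Y|\operatorname{polylog}\Upsilon$.
* **Vandermonde operations** [8, Chapters 8 and 10; 6]. Over a commutative ring, evaluating a polynomial of degree less than $\ell$ at up to $\ell$ points takes $\ell\operatorname{polylog}\ell$ ring operations. The same holds for interpolation at $\ell$ points whose differences are units, counting inversions of units as operations. It also holds for the transposes of both linear maps.

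The next lemma is the evaluation–interpolation method of [5] together with its transpose. Using an element of large order in small characteristic follows [7].

**Lemma 7.** Let $X,Y,F\subseteq\{0,\dots,\Upsilon-1\}$ be given nonempty sets with $X+Y\subseteq F$. Let $f,g,w$ be real vectors indexed by $X,Y,F$, respectively. Then the convolution $f*g$ and the vector
$$\Big(\sum_{y\in Y}g(y)\,w(x+y)\Big)_{x\in X}\tag{8}$$
can be computed in time $\tilde O(|F|)$. If the entries are $b$-bit integers, both can be computed exactly in $\tilde O(b|F|)$ bit operations.

*Proof.* Work in a commutative ring with an element $\omega$ such that $\omega^z-\omega^{z'}$ is a unit for all $0\le z<z'<\Upsilon$. Let $\mathcal V_X$ be the matrix $(\omega^{ax})$ with rows $0\le a<|F|$ and columns $x\in X$. Define $\mathcal V_Y$ and $\mathcal V_F$ in the same way. Evaluation of polynomials is multiplicative, so
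$$f*g=\mathcal V_F^{-1}\operatorname{diag}(\mathcal V_Yg)\,\mathcal V_Xf .$$
The map from $w$ to (8) is the transpose of $f\mapsto f*g$. Hence (8) equals
$$\mathcal V_X^{\mathsf T}\operatorname{diag}(\mathcal V_Yg)\,(\mathcal V_F^{\mathsf T})^{-1}w .$$
Since $|X|,|Y|\le|F|$, each formula takes $\tilde O(|F|)$ ring operations. In the unit-cost model, use $\mathbb R$ and $\omega=2$.

For the bit bound, choose an odd prime $p=O(\log\Upsilon)$ with $2^p>\Upsilon$. Let $\beta$ be least with $p^\beta>2^{2b+1}|F|$. Use the ring
$$(\mathbb Z/p^\beta\mathbb Z)[\omega]/(\omega^p-\omega-1).$$
Modulo $p$ this is a field, since the Artin–Schreier polynomial $x^p-x-1$ is irreducible over $\mathbb F_p$. In that field $\omega^{p^a}=\omega+a$. The products $\prod_{a\in I}(\omega+a)$ over proper subsets $I\subsetneq\mathbb F_p$ are therefore powers of $\omega$. They are distinct, because they are distinct polynomials of degree less than $p$. So $\omega$ has order at least $2^p-1\ge\Upsilon$ modulo $p$.

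The required differences are thus nonzero modulo $p$, and hence are units. Each ring operation costs $\tilde O(b)$ bit operations, including inversion by Newton lifting. Each integer output has absolute value at most $2^{2b}|F|$, so its residue modulo $p^\beta$ determines it. ∎

## 5. The algorithm

For $r=1,2,4,\dots,2^{\lceil\log_2k\rceil}$, *level* $r$ partitions $[k]$ into consecutive blocks of size $r$, the last possibly shorter. The number $q$ of blocks satisfies $qr\le2k$.

A *cell* is an ordered pair $(A,B)$ of blocks at the same level with $A\cap R\ne\emptyset$. Its *parent* is the pair $(\hat A,\hat B)$ of blocks at the next level that contain $A$ and $B$. The parent is again a cell, and every cell has at most four children. The root is $([k],[k])$.

1. Working upward, compute $D(A)$ for every block $A$. For blocks with $R\not\subseteq A$, also compute $K(A)$ and $\mu_A$.
2. For every cell with $A\neq B$, compute $D(A\cup B)$.
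3. Start from $w_{[k]}=w$ and work downward. At the cell $(A,B)$, put $U=A\cup B$, $\hat U=\hat A\cup\hat B$ and $Y=\hat U\setminus U$. Compute $K(Y)$ and $\mu_Y$. Then obtain $w_U$ from $w_{\hat U}$ by (3).

The cells at level $1$ give the answer to the local problem.

**Lemma 8.** The algorithm solves the local problem in time $\tilde O(Z+|R|k)$. Restricted to cells with $A=B$, it computes $w_{\{i\}}$ for all $i\in R$ in time $\tilde O(Z)$.

*Proof.* Steps 1 and 2 compute the sets $D$ by (1). The term $D(A)+K(B)$ is empty unless $A$ contains an owner. In that case $R\not\subseteq B$, so $K(B)$ is available. The other term is symmetric.

By (5) and (6), the sets produced for a block $A$ have size at most $2|A|Z/k$. The sumset algorithm and Lemma 7 therefore perform Step 1 in time $\tilde O(Z)$ per level. Step 2 costs $\tilde O(|D(A\cup B)|)$ per cell.

In Step 3, $Y$ is a union of at most two blocks, and it omits the owners in $A$. So $K(Y)$ and $\mu_Y$ follow from Step 1 with at most one sumset and one convolution. By (1), $D(U)+K(Y)\subseteq D(\hat U)$. In particular $|K(Y)|\le|D(\hat U)|$, and (3) has the form (8). The cell therefore costs $\tilde O(|D(\hat U)|)$. Charge this to its parent, which is charged at most four times.

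By Lemma 5, each of the $O(\log 2k)$ levels costs $\tilde O(Z+|R|k)$.

The cells with $A=B$ are closed under taking parents. By (5), their tables have total size at most $Z$ per level. This proves the second claim. ∎

### Proof of Theorem 1

**(a)** Solve the at most two local instances of each action. Since $\sum_s|R_s|=m$, the total time is
$$\sum_s\tilde O\big(|C_s|+|\nu(s)|+|R_s|n\big)=\tilde O(\|\Gamma\|+mn).$$
Store the results in sorted tables. By (4), each entry of $J$ can then be looked up in time $\tilde O(1)$. Since $n\le m$ and $\sum_s|\nu(s)|\le m^2$, the whole matrix takes time $\tilde O(N+m^2)$.

**(b)** The bound for $V$ follows in the same way from the second part of Lemma 8.

For a fixed game, this algorithm is a straight-line program in $\sigma$ that divides only by constants. Its correctness is a polynomial identity on the affine space where every sum $\tau_j=\sum_t\sigma_j(t)$ equals one. Near that space, multilinearity gives
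$$V_{i,s}(\sigma)=\Big(\prod_{j\ne i}\tau_j\Big)\,V_{i,s}(\sigma_1/\tau_1,\dots,\sigma_n/\tau_n).$$
With $O(m)$ more operations, we thus have a program that computes $V$ on an open neighborhood of all mixed profiles.

Forward differentiation of this program gives $Jz$ with constant overhead. The Baur–Strassen theorem [9] converts a program for a scalar function into one for its gradient, also with constant overhead. Applied to $z^{\mathsf T}V$, it gives $J^{\mathsf T}z$.

**(c)** Put $\delta=2^{-b'}$ and $G=N+m$. Truncate all payoffs and input probabilities toward zero to multiples of $\delta$. Run the algorithm with the exact integer version of Lemma 7, truncating each resulting vector in the same way.

Every computed distribution is nonnegative and has mass at most one. Every computed table has entries in $[-1,1]$. So all integers passed to Lemma 7 have $O(b')$ bits.

Each initial $\mu_j$ has $\ell_1$ error at most $2m\delta$. The $\ell_1$ error of a convolution is at most the sum of the errors of its factors, and truncation adds at most $Z\delta$. Each $\mu_Y$ is built from at most $k$ factors by fewer than $k$ convolutions. Its $\ell_1$ error is therefore at most $3kG\delta$.

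One application of (3) then increases the $\ell_\infty$ error of a table by at most $3kG\delta+\delta$. The root has error at most $\delta$, and the depth is at most $k$. So the final error is at most $5k^2G\delta$. Taking $b'=b+\lceil\log_2(5n^2G)\rceil$ proves (c). ∎

## 6. Sum nodes: proof of Theorem 2

Fix $s$. Now call $j$ active if $\varphi_s$ is nonconstant on $S_j$, and put $T_j=\varphi_s(S_j)\subseteq\{0,\dots,W\}^d$. Passive agents contribute a fixed vector, which we subtract from the keys. All owners share the point $\varphi_s(s)$.

The reduction of Section 2 applies with points of the cube in place of labels, and (1)–(4) still hold. Setting up all instances by direct scanning takes $\tilde O(m^2)$ operations on $d$-dimensional vectors. For the code $\chi$, read a vector as an integer in base $nW+1$. This uses $O(d\log(nW+1))$ bits.

We run the same algorithm. Write $\lesssim$ and $\gtrsim$ for inequalities up to a factor $(2dW)^{O(1)}$. It suffices to prove (5) and the upper bounds of Lemma 4 with this loss. The proofs of (6), Lemma 5, Lemma 8 and the error bound then apply with the same loss.

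**A separation bound.** Let $\psi$ be an integer linear form, and let $\lambda\ge1$ and $\gamma\ge0$ be integers. Suppose $\psi(X)$ lies in an interval of length $\lambda\gamma$. Suppose $Y$ is a sum of $g'\ge g-\gamma$ sets, on each of which $\psi$ is nonconstant. Then
$$|X+Y|\ge|X|\cdot\frac{g}{2\lambda(\gamma+1)}.\tag{9}$$
To see this, note that $\psi(Y)$ contains at least $g'+1$ integers. Among them choose $\lceil(g'+1)/(\lambda\gamma+1)\rceil$ values that are pairwise more than $\lambda\gamma$ apart. Points of $Y$ with these values give disjoint translates of $X$. Their number is at least the average of $1$ and $(g'+1)/(\lambda\gamma+1)$, which gives (9).

**Linear growth.** Some coordinate is nonconstant on at least $k/d$ of the sets $T_j$. Add those with $j\notin U$ to $D(U)$, and apply (9) with $\lambda=W$ and $\gamma=|U|$. Adding the remaining sets outside $U$ cannot decrease the size. Hence $|D(U)|\lesssim|U|Z/k$.

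**Quadratic growth.** As before, assume $h=|H|\ge2$. Let $\Psi$ be the family of forms $\alpha x_a-\alpha'x_{a'}$ with integers $|\alpha|,|\alpha'|\le W$. Then $|\Psi|\lesssim1$, and each form varies by at most $2W^2$ on the cube. If $v,v'$ are linearly independent differences of cube points, a nonzero $2\times2$ minor gives a form in $\Psi$ that vanishes at $v$ but not at $v'$.

Call $T_j$ *parallel* to a line through the origin if $T_j-T_j$ lies in that line. We choose $M\subseteq H$, a form $\psi\in\Psi$, and disjoint sets $G_1\subseteq H$ and $G_2\subseteq M$ such that:

* $|G_1||G_2|\gtrsim h|M|$;
* $\psi$ is constant on $T_j$ for $j\in H\setminus M$, and nonconstant on $T_j$ for $j\in G_2$;
* for $j\in G_1$, $\psi$ is constant on some two-element set $E_j\subseteq T_j$.

*Case 1: more than $h/2$ of the sets $T_j$, $j\in H$, are parallel to one line.* Let $G_1$ be these agents and put $M=H\setminus G_1$. By pigeonhole, one form in $\Psi$ that vanishes on the line is nonconstant on $T_j$ for $\gtrsim|M|$ agents of $M$. Let $G_2$ be those agents.

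*Case 2: there is no such line.* Put $M=H$. For at least $h^2/2$ ordered pairs $j\ne j'$, the sets $T_j$ and $T_{j'}$ are not parallel to a common line. Each such pair has linearly independent differences $v\in T_j-T_j$ and $v'\in T_{j'}-T_{j'}$. By pigeonhole, one $\psi\in\Psi$ satisfies $\psi(v)=0\neq\psi(v')$ for $\gtrsim h^2$ pairs. By averaging, some bipartition of $H$ puts $j$ on the first side and $j'$ on the second for at least a quarter of these pairs. Let $G_1$ and $G_2$ be the sets of first and second members of those pairs.

If $U\cap M=\emptyset$, then $K(U)$ lies on a line inside $[0,W|U|]^d$. So $|K(U)|\le W|U|+1$.

Otherwise, pick a coordinate that is nonconstant on at least $|G_1|/d$ of the sets $E_j$. Add those with $j\notin U$ to $K(U)$. By (9), the size grows by a factor $\gtrsim|G_1|/|U|$. On the resulting set, $\psi$ ranges over an interval of length at most $2W^2|U\cap M|$.

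Now add the sets $T_j$ for $j\in G_2\setminus U$. By (9) with $\lambda=2W^2$ and $\gamma=|U\cap M|$, the size grows by a further factor $\gtrsim|G_2|/|U\cap M|$. No agent was used twice, so a translate of the result lies in $K(H)$. Therefore
$$|K(U)|\lesssim\frac{|U|}{h}\cdot\frac{|U\cap M|}{|M|}\cdot|K(H)|,$$
as required. ∎
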